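# A short proof of the embedding theorem for Bergman spaces into tent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peláez, Rättyä and Sierra proved that a Bergman space with a doubling radial weight embeds boundedly, or compactly, into a tent space exactly when an associated Carleson embedding is bounded, or compact. We give a short proof for all their exponents, including the norm equivalence. It uses no characterization of Carleson measures and no theory of tent spaces. Beyond elementary real and complex analysis, it needs only the classical theorems of Hardy–Littlewood and M. Riesz on the circle.

## 1. Introduction

Let $\omega\ge0$ be a nonzero integrable radial weight on the unit disc $\mathbb D$. We assume that $\omega\in\widehat{\mathcal D}$, meaning that $\widehat\omega(r)=\int_r^1\omega(x)\,dx$ satisfies $\widehat\omega(r)\le C\,\widehat\omega(\frac{1+r}2)$. Write $d\sigma=\omega\,dA$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\sigma)}$. The Bergman space $A^p_\omega$ consists of the analytic functions in $L^p(\sigma)$. In the punctured disc, define the cones and tents
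$$
\Gamma(\zeta)=\Big\{z:\ |\arg(z/\zeta)|<\tfrac12\big(1-|z|/|\zeta|\big)\Big\},
\qquad T(z)=\{\zeta:\ z\in\Gamma(\zeta)\}.
$$
Let $\nu$ be a positive Borel measure on $\mathbb D$ with $\nu(\{0\})=0$. The area operator, the tent space quasinorm and the associated measure are
$$
Gf(\zeta)=\Big(\int_{\Gamma(\zeta)}|f|^s\,d\nu\Big)^{1/s},\qquad
\|f\|_{T^q_s(\nu,\omega)}=\|Gf\|_q,\qquad
d\mu(z)=\sigma(T(z))\,d\nu(z).
$$
A map, linear or not, is called *compact* if it takes values in the stated target and every bounded sequence has a subsequence whose image converges there. We write $I$ for the identity map.

**Theorem** (Peláez–Rättyä–Sierra [11]). *Let $0<p,q,s<\infty$ and suppose that $t=p+s-ps/q>0$. Define $X,Y\in[0,\infty]$ by*
$$
X=\|I\|^s_{A^p_\omega\to T^q_s(\nu,\omega)},\qquad
Y=\|I\|^t_{A^p_\omega\to L^t(\mu)}.
$$

*(i) $X\asymp Y$, with constants depending only on $p,q,s,\omega$.*

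*(ii) If one of the maps $I:A^p_\omega\to T^q_s(\nu,\omega)$, $G:A^p_\omega\to L^q(\sigma)$ and $I:A^p_\omega\to L^t(\mu)$ is compact, then all three are.*

This contains Theorem 1 of [11]. It also contains Theorems 2 and 4 there, on the generalized area operator $G^v_{\eta,s}$: take $d\nu(z)=d\eta(z)/v(T(z))$.

### Previous proofs

The proof in [11] goes through geometric characterizations of Carleson measures for $A^p_\omega$, which it refines from [10]. It uses a weighted maximal theorem, kernel and tent space estimates from [10], two dyadic systems, a stopping-time decomposition and Khinchine's inequality. The ranges $p\le q$ and $p>q$ are treated separately, both for boundedness and for compactness.

The Hardy space analogue goes back to Cohn [2] and Gong, Lou and Wu [5]. The simplest treatment I know is that of Lv and Pau [7], in the unit ball. For $t>0$ it also separates these two ranges, and it quotes the Carleson–Hörmander–Duren theorem and Luecking's theorem. It settles $t\le0$ as well, using Khinchine–Kahane inequalities and factorization of tent spaces. Lv and Pau return to the Bergman embedding in [8], whose full text I have not consulted.

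### What is new

The contribution is the proof, which compares $X$ and $Y$ directly, without computing either.

The new ingredient is Lemma 2, an explicit construction of analytic majorants for averages over tents. On each annulus of a fixed sequence we use a power of a Herglotz integral, and we join these functions with monomials and signs. Part (i) then takes four short estimates, none of which distinguishes $p\le q$ from $p>q$. Part (ii) follows by applying (i) to the tails of $\nu$.

The proof of the theorem ends in Section 5. Section 6 is a supplement: it derives from the same lemma the explicit criterion for $q<p$, without the restriction $t>0$.

Several ideas are borrowed.

- Radii that halve the tail of the weight are a standard device; see [9].
- Testing with random signs goes back to Luecking [6], and the use of Poisson integrals to study Carleson measures is classical; see, for example, [1].
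- Steps 1 and 3 in Section 4 are in [11], as are the uses of duality in Step 2 and of truncation and absorption in Step 4.
- The auxiliary function in Step 4 comes from the Cohn–Verbitsky factorization [3], in the form given in [10].

## 2. Preliminaries

Let $m$ be normalized arc length on $\mathbb T=\partial\mathbb D$. We use two classical theorems [4, Chapters II and III].

**Hardy–Littlewood.** If $0<p<\infty$ and $F\in H^p$, then
$$
\int_{\mathbb T}\ \sup_{|z-\xi|<2(1-|z|)}|F(z)|^p\,dm(\xi)\le C_p\|F\|_{H^p}^p.
$$

**M. Riesz.** If $1<a<\infty$ and $h\in L^a(\mathbb T)$, the Herglotz integral $H(z)=\int_{\mathbb T}\frac{\xi+z}{\xi-z}h(\xi)\,dm(\xi)$ satisfies $\|H\|_{H^a}\le C_a\|h\|_{L^a(\mathbb T)}$.

Implied constants depend only on $\omega$ and the exponents. The closed unit ball of $A^p_\omega$ is denoted by $\mathcal B$.

**The weight.** After rescaling $\omega$, we may assume that $\sigma(\mathbb D)=1$. In polar coordinates write $d\sigma(\rho\xi)=d\lambda(\rho)\,dm(\xi)$, and put $W(r)=\lambda([r,1))$. The function $W$ is continuous and comparable to $\widehat\omega$. Iterating the doubling condition gives $\beta>0$ such that
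$$
0<W(r)\lesssim\Big(\frac{1-r}{1-\rho}\Big)^{\beta}W(\rho),\qquad 0\le r\le\rho<1. \tag{1}
$$

**Tents.** Let $I_z=\{\xi\in\mathbb T:|z-\xi|<2(1-|z|)\}$. The definition of $T(z)$ gives
$$
\Big\{\rho\xi:\ \rho>\tfrac{1+|z|}2,\ |\arg(z/\xi)|\le\tfrac{1-|z|}4\Big\}
\subset T(z)\subset\{\rho\xi:\ \rho>|z|,\ \xi\in I_z\}. \tag{2}
$$
By (1) and the first inclusion,
$$
\sigma(T(z))\gtrsim(1-|z|)\,W(|z|). \tag{3}
$$

**The maximal function.** Put $Nf(\zeta)=\sup_{\Gamma(\zeta)}|f|$. If $z\in\Gamma(\rho\xi)$, then $\xi\in I_{z/\rho}$. Applying the Hardy–Littlewood theorem to $f(\rho\,\cdot)$ and integrating against $d\lambda(\rho)$, we get
$$
\|Nf\|_p\lesssim1,\qquad f\in\mathcal B. \tag{4}
$$
Since $|f(z)|^p\sigma(T(z))\le\|Nf\|_p^p$, estimates (3) and (4) show that $\mathcal B$ is uniformly bounded on compact sets.

**We may assume that $\nu$ is finite on compact sets.** Suppose that $\nu(\{|z|\le R\})=\infty$ for some $R<1$. Then $\mu(\mathbb D)=\infty$ by (3). Also, some sector of $\{0<|z|\le R\}$ of opening $(1-R)/4$ has infinite $\nu$-measure. By (2), this sector lies in $\Gamma(\zeta)$ whenever $\zeta$ is in the same angular range and $|\zeta|>(1+R)/2$. So $G1=\infty$ on a set of positive $\sigma$-measure. Hence $X=Y=\infty$ and none of the three maps is compact, so the theorem holds in this case.

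**Fubini's identity.** For nonnegative Borel functions $\varphi$ and $g$, put
$$
S\varphi(\zeta)=\int_{\Gamma(\zeta)}\varphi\,d\nu,\qquad
Eg(z)=\frac1{\sigma(T(z))}\int_{T(z)}g\,d\sigma.
$$
Then
$$
\int g\,S\varphi\,d\sigma=\int\varphi\,Eg\,d\mu. \tag{5}
$$
Taking $g=1$ shows that $L^t(\mu)=T^t_t(\nu,\omega)$ isometrically. In this notation,
$$
X=\sup_{f\in\mathcal B}\|S(|f|^s)\|_{q/s},\qquad
Y=\sup_{f\in\mathcal B}\|S(|f|^t)\|_1.
$$

## 3. Analytic majorants of tent averages

Choose $0=r_0<r_1<\cdots$ with $W(r_n)=2^{-n}$. Then $r_n\to1$. Put
$$
\Omega_n=\{r_n\le|z|<r_{n+1}\},\qquad d_n=\Big\lfloor\frac{r_n}{1-r_n}\Big\rfloor.
$$
Since $d_0=0$ and $\log(1/r)\le(1-r)/r$, we have
$$
|z^{d_n}|\ge1/e\quad\text{on }\Omega_n. \tag{6}
$$

**Lemma 1.** *For any $F_0,F_1,\ldots\in H^p$,*
$$
\int\Big(\sum_n|z^{d_n}F_n(z)|\Big)^p d\sigma(z)\lesssim\sum_n2^{-n}\|F_n\|_{H^p}^p.
$$

*Proof.* Let $n>k$ and $z\in\Omega_k$, and put $x=d_n(1-|z|)$. Since $1/(1-r_n)\le d_n+2$, estimate (1) gives
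$$
2^{n-k-1}\le W(|z|)/W(r_n)\lesssim(x+2)^\beta.
$$
Hence $|z|^{pd_n}\le e^{-px}\lesssim(x+2)^{-2\beta}\lesssim4^{k-n}$. For $n\le k$ we use $|z^{d_n}|\le1$ instead. Since $\int_{\Omega_k}|F_n|^p\,d\sigma\le2^{-k}\|F_n\|_{H^p}^p$, in both cases
$$
\int_{\Omega_k}|z^{d_n}F_n|^p\,d\sigma\lesssim2^{-|n-k|}\,2^{-n}\|F_n\|_{H^p}^p. \tag{7}
$$
For any numbers $x_n\ge0$ and any $k$,
$$
\Big(\sum_nx_n\Big)^p\lesssim\sum_n2^{|n-k|/2}x_n^p,
$$
because each $x_n$ is at most $2^{-|n-k|/(2p)}$ times the $p$-th root of the sum on the right. Apply this on $\Omega_k$ with $x_n=|z^{d_n}F_n(z)|$, integrate using (7), and sum over $k$. ∎

**Lemma 2.** *Let $1<a<\infty$, let $g\ge0$ satisfy $\|g\|_a\le1$, and put $u=(Eg)^{a/p}$. For each $R<1$ there is a finite family $(\Phi_\varepsilon)$ of analytic functions such that:*

- *$\|\Phi_\varepsilon\|_p\lesssim1$ for every $\varepsilon$, uniformly in $g$ and $R$;*
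- *at each point $0<|z|\le R$, we have $|\Phi_\varepsilon(z)|\ge u(z)$ for at least half of the indices $\varepsilon$.*

*Consequently, when $t>0$,*
$$
\int u^t\,d\mu\lesssim Y. \tag{8}
$$

*Proof.* Define functions on $\mathbb T$ by
$$
h_n(\xi)=2^n\int_{r_n}^1g(\rho\xi)\,d\lambda(\rho).
$$
Put $c_k=\|g1_{\Omega_k}\|_a$ and $a'=a/(a-1)$. Splitting the integral at the radii $r_k$ and applying Hölder's inequality to each piece gives
$$
2^{-n/a}\|h_n\|_{L^a(\mathbb T)}
\le2^{n/a'}\sum_{k\ge n}2^{-k/a'}c_k
=\sum_{j\ge0}2^{-j/a'}c_{n+j}.
$$
Since $\sum_kc_k^a\le1$, the triangle inequality in $\ell^a$ yields
$$
\sum_n2^{-n}\|h_n\|_{L^a(\mathbb T)}^a\lesssim1. \tag{9}
$$

Let $H_n$ be the Herglotz integral of $h_n$. Either $H_n\equiv0$ or $\operatorname{Re}H_n>0$, so $F_n=H_n^{a/p}$ is a well-defined analytic function. By Riesz's theorem,
$$
\|F_n\|_{H^p}^p=\|H_n\|_{H^a}^a\lesssim\|h_n\|_{L^a(\mathbb T)}^a. \tag{10}
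$$
Let $z\in\Omega_n\setminus\{0\}$. Then $W(|z|)\ge2^{-n-1}$, and the Poisson kernel at $z$ is at least $1/(4(1-|z|))$ on $I_z$. So (2) and (3) give
$$
Eg(z)\lesssim\frac1{1-|z|}\int_{I_z}h_n\,dm\le4\operatorname{Re}H_n(z).
$$
Together with (6), this gives a constant $K=K(a,p,\omega)$ such that
$$
u(z)\le K|z^{d_n}F_n(z)|,\qquad z\in\Omega_n\setminus\{0\}.
$$

Choose $L$ with $r_L>R$, and put
$$
\Phi_\varepsilon(z)=K\sum_{n=0}^L\varepsilon_nz^{d_n}F_n(z),\qquad\varepsilon\in\{-1,1\}^{L+1}.
$$
Lemma 1, (9) and (10) give $\|\Phi_\varepsilon\|_p\lesssim1$. If $0<|z|\le R$, then $z\in\Omega_n$ for some $n\le L$. Reversing the sign $\varepsilon_n$ moves $\Phi_\varepsilon(z)$ by a distance of at least $2u(z)$, so one of the two values has modulus at least $u(z)$. This proves the second property.

Finally, averaging over $\varepsilon$ gives
$$
\int_{|z|\le R}u^t\,d\mu\le2\operatorname{Ave}_\varepsilon\int|\Phi_\varepsilon|^t\,d\mu\lesssim Y.
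$$
Letting $R\to1$ proves (8). ∎

## 4. Proof of part (i)

Put $\theta=1-s/q$, so that $\theta<1$ and $t=s+p\theta$. If $\theta=0$, then $q=s=t$ and $X=Y$. Below, $f$ is an arbitrary element of $\mathcal B$.

**Step 1: $Y\lesssim X$ when $\theta>0$.** We have $S(|f|^t)\le(Nf)^{p\theta}S(|f|^s)$. Since $\theta+s/q=1$, Hölder's inequality and (4) give
$$
\|S(|f|^t)\|_1\le\|Nf\|_p^{p\theta}\,\|S(|f|^s)\|_{q/s}\lesssim X.
$$

**Step 2: $X\lesssim Y$ when $\theta>0$.** The exponent conjugate to $q/s$ is $a=1/\theta$. Let $g\ge0$ with $\|g\|_a\le1$, and put $u=(Eg)^{a/p}$. Then $Eg=u^{t-s}$, so (5) and (8) give
$$
\int g\,S(|f|^s)\,d\sigma=\int|f|^su^{t-s}\,d\mu\le\int\big(|f|^t+u^t\big)\,d\mu\lesssim Y.
$$
Take the supremum over $g$ and $f$.

**Step 3: $X\lesssim Y$ when $\theta<0$.** Now $S(|f|^s)\le(Nf)^{p|\theta|}S(|f|^t)$. Since $s/q=|\theta|+1$, Hölder's inequality and (4) give
$$
\|S(|f|^s)\|_{q/s}\le\|Nf\|_p^{p|\theta|}\,\|S(|f|^t)\|_1\lesssim Y.
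$$

**Step 4: $Y\lesssim X$ when $\theta<0$.** We may assume that $X<\infty$. Restricting $\nu$ to $\{|z|\le R\}$ does not increase $X$. By monotone convergence, we may therefore also assume that $\nu$ has compact support in $\mathbb D$, so that $Y<\infty$.

Fix $M>X$, and define positive functions $g$ and $u$ by
$$
g^2=\frac12+\frac12\Big(\frac{S(|f|^s)}M\Big)^{q/s},\qquad u=(Eg)^{2/p}.
$$
Then $\|g\|_2\le1$ and $S(|f|^s)\lesssim Mg^{2-2\theta}$. The function $x\mapsto x^{2\theta}$ is convex on $(0,\infty)$, so Jensen's inequality gives $u^{t-s}=(Eg)^{2\theta}\le E(g^{2\theta})$. Hence, by (5),
$$
\int|f|^su^{t-s}\,d\mu\le\int g^{2\theta}S(|f|^s)\,d\sigma\lesssim M\int g^2\,d\sigma\le M.
$$
Since $0<t<s$, Hölder's inequality and (8) with $a=2$ give
$$
\int|f|^t\,d\mu\le\Big(\int|f|^su^{t-s}\,d\mu\Big)^{t/s}\Big(\int u^t\,d\mu\Big)^{1-t/s}\lesssim M^{t/s}\,Y^{1-t/s}.
$$
Taking the supremum over $f$ and using $Y<\infty$, we obtain $Y\lesssim M$. Let $M\downarrow X$. ∎

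## 5. Proof of part (ii)

Let $\nu_R$ be the restriction of $\nu$ to $\{|z|>R\}$, and put
$$
\tau_{q,s}(R)=\|I\|_{A^p_\omega\to T^q_s(\nu_R,\omega)}.
$$

**Lemma 3.** *For any $0<p,q,s<\infty$, the following are equivalent:*

*(a) $I:A^p_\omega\to T^q_s(\nu,\omega)$ is compact;*

*(b) $G:A^p_\omega\to L^q(\sigma)$ is compact;*

*(c) $\tau_{q,s}(R)\to0$ as $R\to1$.*

*Proof.* (a)⇒(b). Given a bounded sequence in $A^p_\omega$, pass to a subsequence $(f_n)$ such that $\sum_n\|G(f_n-f)\|_q^q<\infty$ for some $f\in T^q_s(\nu,\omega)$. Then $G(f_n-f)$ tends to $0$ almost everywhere and is dominated by a function in $L^q(\sigma)$. With $c=\min(1,s)$, we have almost everywhere
$$
|(Gf_n)^c-(Gf)^c|\le(G(f_n-f))^c.
$$
Dominated convergence gives $Gf_n\to Gf$ in $L^q(\sigma)$.

(b)⇒(c). If (c) fails, there are $\delta>0$, $R_n\to1$ and $f_n\in\mathcal B$ such that
$$
\delta\le\|f_n\|_{T^q_s(\nu_{R_n},\omega)}\le\|1_{\{|\zeta|>R_n\}}Gf_n\|_q.
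$$
The second inequality holds because $\Gamma(\zeta)\subset\{|z|<|\zeta|\}$. But the right side tends to $0$ along any subsequence on which $Gf_n$ converges in $L^q(\sigma)$. This contradicts (b).

(c)⇒(a). Splitting $\nu$ at radius $R$ gives, for $f\in A^p_\omega$,
$$
\|Gf\|_q\lesssim\nu(\{|z|\le R\})^{1/s}\max_{|z|\le R}|f(z)|+\tau_{q,s}(R)\,\|f\|_p. \tag{11}
$$
In particular, $I$ is bounded. By Montel's theorem and Fatou's lemma, every sequence in $\mathcal B$ has a subsequence $(f_n)$ converging locally uniformly to some $f\in\mathcal B$. Apply (11) to $f_n-f$, let $n\to\infty$, and then let $R\to1$. ∎

Part (i), applied to $\nu_R$, gives
$$
\tau_{q,s}(R)^s\asymp\tau_{t,t}(R)^t
$$
uniformly in $R$. Since $L^t(\mu)=T^t_t(\nu,\omega)$, Lemma 3 for the pairs $(q,s)$ and $(t,t)$ proves part (ii). This completes the proof of the theorem. ∎

## 6. Supplement: the explicit criterion for $q<p$

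For $q=s$, the next statement is the description of Carleson measures from [10, 11] on which the original proof of the case $q<p$ rests. Here it is a consequence of Lemma 2. The argument also covers $t\le0$. I claim only the proof as new; compare [7, 8].

**Proposition.** *Let $0<q<p<\infty$ and $0<s<\infty$. Put $1/b=s/q-s/p$ and $V(\zeta)=\nu(\Gamma(\zeta))$. Then $X\asymp\|V\|_b$, and the embedding into $T^q_s(\nu,\omega)$ is compact whenever it is bounded.*

*Proof.* By Section 2, both quantities are infinite unless $\nu$ is finite on compact sets, so assume that it is. Since $S(|f|^s)\le(Nf)^sV$, Hölder's inequality and (4) give $X\lesssim\|V\|_b$. Applied to $\nu_R$, this gives $\tau_{q,s}(R)^s\lesssim\|V1_{\{|\zeta|>R\}}\|_b$. So $V\in L^b(\sigma)$ implies compactness, by Lemma 3. It remains to prove $\|V\|_b\lesssim X$.

*Case $b>1$.* Here $t>0$, and $a=p/t$ is the exponent conjugate to $b$. For $g\ge0$ with $\|g\|_a\le1$, formulas (5) and (8) and part (i) give
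$$
\int gV\,d\sigma=\int Eg\,d\mu\lesssim Y\lesssim X.
$$
Take the supremum over $g$.

*Case $b\le1$.* By monotone convergence and scaling, we may assume that $\nu$ is supported in some disc $\{|z|\le R\}$ with $R<1$, and that $\|V\|_b=1$. Apply Lemma 2 with $a=2$, $g=V^{b/2}$ and $u=(Eg)^{2/p}$.

Fix $\zeta$. The number $\alpha=S(u^s)(\zeta)$ is finite by (3). The numbers $S(u^s1_{\{|\Phi_\varepsilon|\ge u\}})(\zeta)$ lie in $[0,\alpha]$ and have average at least $\alpha/2$. So at least a third of them are at least $\alpha/4$. Thus $(Gu)^q\lesssim\operatorname{Ave}_\varepsilon(G\Phi_\varepsilon)^q$ pointwise, and $\|Gu\|_q^s\lesssim X$. It now suffices to show that $\|Gu\|_q\ge1$.

Let $w=V^{b-1}$ where $V>0$, and $w=0$ elsewhere. By (5), $\int E(1_{\{V=0\}})\,d\mu=0$. So for $\mu$-almost every $z$ we have $V>0$ $\sigma$-almost everywhere on $T(z)$. On $\{V>0\}$, the function $g$ increases with $V$ and $w$ is nonincreasing in $V$. Chebyshev's inequality for oppositely ordered functions therefore gives $E(gw)\le Eg\cdot Ew$ $\mu$-almost everywhere. Put $J=g\,S(1/Eg)/V$ on $\{V>0\}$. By (5),
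$$
\int_{\{V>0\}}J\,V^b\,d\sigma=\int\frac{E(gw)}{Eg}\,d\mu\le\int Ew\,d\mu=\int V^b\,d\sigma=1.
$$
Jensen's inequality for the probability measure $\nu|_{\Gamma(\zeta)}/V(\zeta)$ gives $S(u^s)\ge V\,(g/J)^{2s/p}$. Since $1+bs/p=bs/q$, this says that $(Gu)^q\ge J^{-2q/p}V^b$. Jensen's inequality for the probability measure $V^b\,d\sigma$ now gives $\|Gu\|_q^q\ge1$. ∎

## References

1. O. Blasco and H. Jarchow, *A note on Carleson measures for Hardy spaces*, Acta Sci. Math. (Szeged) 71 (2005).
2. W. S. Cohn, *Generalized area operators on Hardy spaces*, J. Math. Anal. Appl. 216 (1997), 112–121.
3. W. S. Cohn and I. E. Verbitsky, *Factorization of tent spaces and Hankel operators*, J. Funct. Anal. 175 (2000), 308–329.
4. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
5. M. Gong, Z. Lou and Z. Wu, *Area operators from $H^p$ spaces to $L^q$ spaces*, Sci. China Math. 53 (2010), 357–366.
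6. D. H. Luecking, *Embedding theorems for spaces of analytic functions via Khinchine's inequality*, Michigan Math. J. 40 (1993), 333–358.
7. X. Lv and J. Pau, *Tent Carleson measures for Hardy spaces*, arXiv:2108.13242.
8. X. Lv and J. Pau, *Embedding from Bergman spaces into tent spaces*, J. Operator Theory 91 (2024), 295–318.
9. J. Á. Peláez and J. Rättyä, *Generalized Hilbert operators on weighted Bergman spaces*, Adv. Math. 240 (2013), 227–267.
10. J. Á. Peláez and J. Rättyä, *Embedding theorems for Bergman spaces via harmonic analysis*, Math. Ann. 362 (2015), 205–239; arXiv:1411.1648.
11. J. Á. Peláez, J. Rättyä and K. Sierra, *Embedding Bergman spaces into tent spaces*, Math. Z. 281 (2015), 1215–1237; arXiv:1504.03091.
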